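\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{Finite symmetries of Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite $p$-group of automorphisms of an $n$-dimensional
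Poincar\'e duality group embeds in $O(n)$, and that for $n=3$ every finite
group of automorphisms does. We deduce the sharp Zimmer bound for such groups:
if $m\geq 3$ and $m>n$, then $\SL_m(\Z)$ and $\SAut(F_m)$ can only act
trivially by automorphisms. The Poincar\'e duality group is not assumed to come
from a manifold or to be finitely presented, and nothing is assumed about its
fixed subgroups. The proofs use Euler classes obtained by localizing the
equivariant cohomology of the dualizing complex. We also obtain partial results
for outer automorphism groups.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the finite groups that act by automorphisms on a
Poincar\'e duality group, and the restrictions they place on actions of
$\SL_m(\Z)$ and related groups. A group $\pi$ is a \emph{$PD_n$-group over} a
commutative ring $R$ if it is of type $FP$ over $R$ and
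\[
H^i(\pi;R\pi)\cong\begin{cases} R & i=n,\\ 0 & i\neq n.\end{cases}
\]
When no ring is mentioned we mean $R=\Z$. The basic examples are the
fundamental groups of closed aspherical $n$-manifolds.

A finite group acting smoothly and effectively on such a manifold with a fixed
point acts on $\pi$, and it embeds in $O(n)$ through its action on the tangent
space. We ask how much of this survives when one is given only the action on
$\pi$. There are two obstacles to reducing the question to geometry. First,
$\pi$ may not come from a manifold. Wall's realization problem is open for
$n=3$ (see \cite{Hillman}), and a counterexample has been announced for $n=4$
\cite{OpenAI}. Second, finite symmetries of the fundamental group of an
aspherical manifold need not be realized by a group action \cite{BW}.

The closest earlier results make additional assumptions. Farrell--Lafont
\cite{FL} use the boundary at infinity to study automorphisms of prime order
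when $\pi$ is hyperbolic. Hilman--Kirstein--Kremer \cite{HKK}, for groups of
prime order, and Kremer \cite{Kremer}, for all finite groups, establish
equivariant Poincar\'e duality. They assume that the classifying space for
proper actions is compact and that all fixed subgroups satisfy integral
Poincar\'e duality. The second assumption can fail, even for hyperbolic groups
\cite{FL}.

Part I constructs a substitute for the tangent representation without any of
these assumptions, and Part II applies it. We begin by stating the
applications.

\subsubsection*{Part II: Restrictions on symmetry}

In dimension three the answer is complete. The following is predicted by Wall's
conjecture that $PD_3$-groups are $3$-manifold groups, together with
geometrization. We prove it in Section \ref{sec:three}.

\begin{thm}\label{thm:three}
Every finite group of automorphisms of a $PD_3$-group is isomorphic to a
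subgroup of $O(3)$.
\end{thm}

The Zimmer program predicts that $\SL_m(\Z)$ has no interesting actions in low
dimensions. Let $\SAut(F_m)$ be the preimage of $\SL_m(\Z)$ in the automorphism
group of the free group of rank $m$. Bridson--Vogtmann \cite{BV} proved that
for $m\geq3$ it acts trivially on acyclic manifolds of dimension less than $m$.
In Section \ref{sec:zimmer} we obtain the same bound for Poincar\'e duality
groups.

\begin{thm}\label{thm:zimmer}
Let $\pi$ be a $PD_n$-group. If $m\geq3$ and $m>n$, then every homomorphism
from $\SAut(F_m)$ or $\SL_m(\Z)$ to $\Aut(\pi)$ is trivial.
\end{thm}

The example $\pi=\Z^m$ shows that the bound is sharp. For outer automorphisms
we prove the following (see Section \ref{sec:outer}).

\begin{thm}\label{thm:outer}
Let $\pi$ be a $PD_n$-group with trivial center.
\begin{itemize}
\item[(1)] Suppose that $\chi(\pi)$ is not divisible by $3$. Let $\Lambda$ be
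$\SL_m(\Z)$ with $m\geq\max(3,n+2)$, or $\Sp_{2g}(\Z)$ with $g\geq3$ and
$2g>n$. Then every homomorphism $\Lambda\to\Out(\pi)$ is trivial.
\item[(2)] An elementary abelian subgroup of $\Out(\pi)$ that acts trivially on
$H^*(\pi;\Z)$ has rank at most $2n$.
\item[(3)] The finite subgroups of $\Out(\pi)$ have bounded order if and only
if its finite cyclic subgroups do.
\end{itemize}
\end{thm}

Item (1) is a homotopy-theoretic counterpart of a theorem of Ye \cite{Ye} on
actions by homeomorphisms.

\begin{rem}
These results fall short of two stronger open problems. They do not prove the
Zimmer conjecture for actions by homeomorphisms on closed aspherical manifolds,
because such an action only induces a homomorphism to $\Out(\pi)$. Nor do they
decide whether the finite subgroups of $\Out(\pi)$ always have bounded order.
That property is a hypothesis in the work of Daura Serrano \cite{Daura}, and it
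is closely related to a conjecture of Farb--Weinberger \cite{FW}. Item (3) only
reduces it to the cyclic case.
\end{rem}

\subsubsection*{Part I: Localization and linear models}

The theorems above rest on the following result, which combines Theorems
\ref{thm:fixed} and \ref{thm:model}. We write $\pi^H$ for the subgroup of
elements fixed by $H$.

\begin{thm}\label{thm:linear}
Let a finite $p$-group $G$ act by automorphisms on a $PD_n$-group $\pi$. Then
there is an $n$-dimensional real representation $V$ of $G$ such that, for every
$H\leq G$, the group $\pi^H$ is a Poincar\'e duality group over $\F_p$ of
dimension $\dim V^H$. The actions on $\pi$ and on $V$ have the same kernel. In
particular, every finite $p$-subgroup of $\Aut(\pi)$ embeds in $O(n)$.
\end{thm}

The method is the classical one of localization and Euler classes, due to Borel
\cite{Borel}. Bredon \cite{Bredon} and Chang--Skjelbred \cite{CS} applied it to
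Poincar\'e duality spaces, and Brown \cite[Chapter X]{Brown} developed
localization for infinite groups. We apply it with coefficients in $\F_p\pi$,
for which $\pi$ has the reduced cohomology of an $n$-sphere. The principle that
the fixed points of a dualizing object form the dualizing object of the fixed
points also underlies \cite{HKK,Kremer}.

\part{Localization and linear models}

\section{Fixed subgroups and the dualizing complex}

In this section we show that Poincar\'e duality over $k=\F_p$ passes to the
fixed subgroups of finite $p$-groups. Throughout Part I, the group $\pi$ has
finite cohomological dimension over $\Z$. This property is inherited by
subgroups, and it implies that $\pi$ is torsion-free.

Let a finite group $G$ act on $\pi$ and put $\Gamma=\pi\rtimes G$. For a
commutative ring $R$ we make $R\pi=R[\Gamma/G]$ a $\Gamma$-module, with $\pi$
acting by left translation and $G$ by the given automorphisms. Set
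\[
\Hc_G^*(\pi;R)=H^*(\pi\rtimes G;R\pi).
\]
This is a module over $H^*(G;R)$. If $C\leq\pi$ is $G$-invariant, the
projection $R\pi\to RC$ that kills $\pi\setminus C$ is
$(C\rtimes G)$-equivariant. Together with restriction it gives a map of modules
\[
r\colon\Hc_G^*(\pi;R)\to\Hc_G^*(C;R).
\]
These maps are transitive in $C$, are natural in $G$ and $R$, and commute with
Bockstein homomorphisms.

By a construction of Serre, $\Gamma$ acts on a finite-dimensional CW complex
$X$ with finite stabilizers such that $X^F$ is contractible for every finite
subgroup $F$ (see \cite[Section IX.11]{Brown}). We fix such an $X$. The next
lemma is the standard localization argument.

\begin{lem}\label{lem:localization}
Let $G=E$ be a non-trivial elementary abelian $p$-group and let $s$ be the
product of the non-zero elements of $H^2(E;\Z)$. For a $\Gamma$-module $A$,
consider the restriction map
\[
H^*(\Gamma;A)\to\prod_{E'}H^*(C_\pi(E')\times E';A),
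\]
where $E'$ runs over representatives of the conjugacy classes of complements to
$\pi$ in $\Gamma$. Its cokernel is killed by a power of $s$. If $|E|=p$, it is
an isomorphism in degrees greater than $\dim X$.
\end{lem}

\begin{proof}
Every stabilizer of $X$ injects into $E$. Hence the subcomplex $X'$ of points
whose stabilizer maps onto $E$ is the disjoint union of the contractible
complexes $X^{E'}$, taken over all complements $E'$. The normalizer of $E'$ is
$C_\pi(E')\times E'$. The map in the statement is therefore the restriction
$H^*_\Gamma(X;A)\to H^*_\Gamma(X';A)$.

The skeletal filtration gives a spectral sequence of $H^*(E;\Z)$-modules
\[
E_1^{ij}=\prod_\sigma H^j(\Gamma_\sigma;A)\Longrightarrow
H^{i+j}_\Gamma(X,X';A),
\]
where $\sigma$ runs over the orbits of $i$-cells outside $X'$. The class $s$
restricts to zero on every proper subgroup of $E$, so $s^{\dim X+1}$ kills the
abutment. If $|E|=p$, the groups $\Gamma_\sigma$ are trivial and the abutment
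vanishes above degree $\dim X$. Both claims follow from the long exact sequence
of the pair.
\end{proof}

\begin{prop}\label{prop:induced}
Let $G=P$ have order $p$ and put $C=\pi^P$. Let $B$ be a $kC$-module, on which
we let $P$ act trivially. Then restriction and projection give a natural
isomorphism
\[
H^j(\Gamma;\Ind_{C\times P}^\Gamma B)\xrightarrow{\ \cong\ }H^j(C\times P;B)
\qquad\text{for }j>\dim X.
\]
In particular, $r\colon\Hc^j_P(\pi;k)\to\Hc^j_P(C;k)$ is an isomorphism for
these $j$.
\end{prop}

\begin{proof}
Since $C\times P$ is the normalizer of $P$, the induced module $A$ is a direct
sum of translates of $B$ indexed by the conjugates of $P$. A complement $P'$
normalizes a conjugate of $P$ only if it equals that conjugate, because finite
subgroups of $\Gamma$ have order at most $p$.

As a module over $C_\pi(P')\times P'$, we thus have $A=B\oplus A'$ if $P'=P$,
and $A=A'$ if $P'$ is not conjugate to $P$. In both cases $A'$ is a direct sum
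whose summands are permuted freely by $P'$. So $H^i(P';A')=0$ for $i>0$, and
\[
H^j(C_\pi(P')\times P';A')\cong H^j(C_\pi(P');(A')^{P'})=0
\qquad\text{for }j>\dim X.
\]
Now apply Lemma \ref{lem:localization}. The last statement is the case $B=kC$,
for which $A=k[\Gamma/P]$.
\end{proof}

For hyperbolic groups and automorphisms of prime order, the following goes back
to \cite{FL}.

\begin{thm}\label{thm:fixed}
Let a finite $p$-group $G$ act on $\pi$, and suppose that $\pi$ is a
$PD_n$-group over $k$. Then $\pi^G$ is a Poincar\'e duality group over $k$ of
some dimension $n(G)\leq n$. Equality holds only if $G$ acts trivially.
\end{thm}

\begin{proof}
We have $\pi^G=(\pi^K)^{G/K}$ for every normal subgroup $K$. By induction we
may therefore assume that $G=P$ has order $p$. Put $C=\pi^P$ and fix
$j>\dim X$. Proposition \ref{prop:induced} and the K\"unneth formula give an
isomorphism
\begin{equation}\label{eq:sum}
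H^j(\Gamma;\Ind_{C\times P}^\Gamma B)\cong\bigoplus_{i\geq0}H^i(C;B),
\end{equation}
natural in the $kC$-module $B$.

A group is of type $FP_\infty$ over $k$ if and only if its cohomology commutes
with filtered colimits of modules over the group algebra \cite[Section
VIII.4]{Brown}. Since $\Gamma$ has this property, \eqref{eq:sum} shows that $C$
has it too. As $C$ has finite cohomological dimension, it is of type $FP$ over
$k$. For $B=kC$, the left side of \eqref{eq:sum} is
$H^j(\Gamma;k\pi)\cong H^{j-n}(P;k)$, which is one-dimensional. Hence
$H^*(C;kC)$ is one-dimensional, and $C$ is a Poincar\'e duality group over $k$.
Its dimension is its cohomological dimension over $k$, so it is at most $n$.

Suppose that the dimension is $n$. By duality for $C$ there is a $kC$-module
$B$ with $H_n(C;B)\neq0$. By Shapiro's lemma and duality for $\pi$, this group
is the space of $\pi$-invariants in a one-dimensional twist of $\Ind_C^\pi B$.
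Elements of an induced module have finite support, so $C$ has finite index in
$\pi$.

Let $C'\leq C$ be a normal subgroup of finite index in $\Gamma$, and let $Z$ be
its centralizer in $\Gamma$. Then $Z$ is normal and contains $P$, and its
center has finite index. By Schur's theorem $[Z,Z]$ is finite. The torsion
elements of $Z$ therefore form a subgroup $T$, which is normal in $\Gamma$.
Since $[T,\pi]\leq T\cap\pi=1$, the subgroup $P\leq T$ acts trivially on $\pi$.
\end{proof}

\section{Euler classes and the linear model}

We now determine the relations among the dimensions of the fixed subgroups.
Throughout this section $\pi$ is a $PD_n$-group over $k$, and $G$ is a finite
$p$-group acting on it.

The Lyndon--Hochschild--Serre spectral sequence for $\Hc^*_G(\pi;k)$ has a
single non-zero row, and $G$ acts trivially on the line $H^n(\pi;k\pi)$. Hence
$\Hc_G^*(\pi;k)$ is a free $H^*(G;k)$-module on one generator $U_\pi$ of degree
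$n$.

\begin{defn}
Let $C\leq\pi$ be a $G$-invariant subgroup that is a $PD_c$-group over $k$. The
\emph{Euler class} $e_G(\pi,C)\in H^{n-c}(G;k)$ is defined, up to a non-zero
scalar, by
\[
r(U_\pi)=e_G(\pi,C)\,U_C.
\]
\end{defn}

Euler classes are natural for homomorphisms $G'\to G$, and they satisfy
$e_G(\pi,C')=e_G(\pi,C)\,e_G(C,C')$ for $C'\leq C$. We need two further
properties.

\begin{lem}\label{lem:euler}
\begin{itemize}
\item[(1)] If $|P|=p$, then $e_P(\pi,\pi^P)$ is not nilpotent.
\item[(2)] If $E$ is a non-trivial elementary abelian $p$-group, then
$e_E(\pi,\pi^E)$ divides a power of $s$ in $H^*(E;k)$.
\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{prop:induced}, multiplication by $e_P(\pi,\pi^P)$ is
bijective in all large degrees. This gives (1). For (2), put $C=\pi^E$. The
$(C\times E)$-module $kC$ is a direct summand of $k\pi$. So Lemma
\ref{lem:localization} shows that $s^NU_C$ lies in the image of $r$ for some
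$N$.
\end{proof}

Write $n(H)$ for the dimension of $\pi^H$ given by Theorem \ref{thm:fixed}. The
relations below are known as the \emph{Borel--Smith conditions}.

\begin{prop}\label{prop:BS}
Let $H\trianglelefteq L\leq G$.
\begin{itemize}
\item[(1)] If $p$ is odd and $L/H$ has order $p$, then $n(H)-n(L)$ is even.
\item[(2)] If $L/H\cong(\Z/p)^2$, then
\[
n(H)-n(L)=\sum_K\bigl(n(K)-n(L)\bigr),
\]
where $K/H$ runs over the subgroups of order $p$ in $L/H$.
\item[(3)] Suppose that $L/H$ is cyclic of order $4$, respectively generalized
quaternion, and let $K/H$ be its subgroup of order $2$. Then $n(H)-n(K)$ is
divisible by $2$, respectively by $4$.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $\pi$ by $\pi^H$ and $G$ by $L/H$, we may assume that $H=1$. Item (1)
follows from Lemma \ref{lem:euler}(1), since classes of odd degree square to
zero. In item (3), the same lemma shows that $e_L(\pi,\pi^K)$ restricts
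non-trivially to $K$. The restriction $H^j(L;\F_2)\to H^j(K;\F_2)$ is non-zero
only when $j$ is divisible by $2$, respectively by $4$.

For item (2), we work in the quotient of $H^*(L;k)$ by its nilpotent elements.
This is a polynomial ring in two variables. For each $K$ of order $p$, let
$\lambda_K$ be a linear form generating the kernel of restriction to $K$. By
Lemma \ref{lem:euler}(2), the image of $e=e_L(\pi,\pi^L)$ is a non-zero scalar
multiple of a product $\prod_K\lambda_K^{m_K}$. For each $K$ we also have
\[
e=e_L(\pi,\pi^K)\,e_L(\pi^K,\pi^L).
\]
The first factor has non-nilpotent restriction to $K$, so its image is not
divisible by $\lambda_K$. The second factor is inflated from $L/K$, so its
image is a scalar multiple of a power of $\lambda_K$. Hence $\lambda_K^{m_K}$
has cohomological degree $n(K)-n(L)$. Summing over $K$ gives the degree of $e$,
which is $n-n(L)$.
\end{proof}

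\begin{thm}\label{thm:model}
There is a real representation $V$ of $G$ with $\dim V^H=n(H)$ for all
$H\leq G$. A subgroup acts trivially on $V$ if and only if it acts trivially on
$\pi$.
\end{thm}

\begin{proof}
We use the realization theorem of Dotzel--Hamrick \cite{DH}, in the form given
in \cite[Section III.5]{tomDieck}. Consider a function from the conjugacy
classes of subgroups of a finite $p$-group to the non-negative integers. If it
is non-increasing under inclusion and satisfies the Borel--Smith conditions,
then it has the form $H\mapsto\dim V^H$ for a real representation $V$. Theorem
\ref{thm:fixed} and Proposition \ref{prop:BS} show that $H\mapsto n(H)$ is such
a function. Both conditions in the last sentence of the theorem are equivalent
to $n(H)=n$.
\end{proof}

A $PD_n$-group over $\Z$ has finite cohomological dimension and is a
$PD_n$-group over every $\F_p$. Thus Theorem \ref{thm:linear} follows.

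\part{Restrictions on symmetry}

\section{Dimension three}\label{sec:three}

In this section we prove Theorem \ref{thm:three}. We construct rotation axes
inside $\pi$ and then carry out the classical count of poles. For a
$PD_n$-group $\pi$, let $w\colon\Aut(\pi)\to\{\pm1\}$ be the action on
$H^n(\pi;\Z\pi)\cong\Z$. We first relate $w$ to the dimensions of fixed
subgroups.

\begin{lem}\label{lem:parity}
Let $P=\langle g\rangle$ have order $2$ and act on a $PD_n$-group $\pi$. Then
$w(g)=(-1)^{n-n(P)}$.
\end{lem}

\begin{proof}
Let $\beta$ be the Bockstein of $\F_2\to\Z/4\to\F_2$ and let $t$ generate
$H^1(P;\F_2)$. The group $\Hc^n_P(\pi;\Z/4)$ consists of the elements of $\Z/4$
fixed by $w(g)$. Hence $U_\pi$ lifts to $\Z/4$, or equivalently
$\beta U_\pi=0$, exactly when $w(g)=1$.

Put $C=\pi^P$ and $a=n-n(P)$. Then $r(U_\pi)=t^aU_C$, so $r$ is injective. The
class $U_C$ is inflated from $C$ and $H^{n(P)+1}(C;\F_2C)=0$, so $\beta U_C=0$.
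Therefore $r(\beta U_\pi)=a\,t^{a+1}U_C$, which vanishes exactly when $a$ is
even.
\end{proof}

For the rest of the section $\pi$ is a $PD_3$-group, $G\leq\Aut(\pi)$ is
finite, and $G^+=G\cap\ker w$. Suppose that $P\leq G^+$ has prime order $p$.
Then $3-n(P)$ is positive by Theorem \ref{thm:fixed}, and it is even by
Proposition \ref{prop:BS}(1) or Lemma \ref{lem:parity}. So $\pi^P$ is a
$PD_1$-group over $\F_p$. Being finitely generated, two-ended and torsion-free,
it is infinite cyclic.

\begin{lem}\label{lem:axis}
Suppose that $H\leq G$ preserves an infinite cyclic subgroup $Z\leq\pi$, acting
on it by a character $\epsilon\colon H\to\{\pm1\}$. Put
$H_0=G^+\cap\ker\epsilon$. Then:
\begin{itemize}
\item[(1)] $H_0$ is cyclic.
\item[(2)] $hxh^{-1}=x^{w(h)\epsilon(h)}$ for all $h\in H$ and $x\in H_0$.
\item[(3)] If $H$ is cyclic and $H_0\neq1$, then $w=\epsilon$ on $H$.
\end{itemize}
\end{lem}

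\begin{proof}
Write $\Z^\alpha$ for the integers twisted by a sign character $\alpha$.
Twisting the coefficients of $r$ by $w$ gives a map
\[
H^3(\pi\rtimes H;\Z\pi\otimes\Z^w)\to H^3(Z\rtimes H;\Z Z\otimes\Z^w).
\]
The source is $H^0(H;\Z)=\Z$. Since $H^*(Z;\Z Z)$ is $\Z^\epsilon$ in degree
$1$, the target is $H^2(H;\Z^{w\epsilon})$. Let $e$ be the image of a
generator.

Let $P\leq H_0$ have prime order $p$. The mod $p$ reduction of $e|_P$ is
\[
e_P(\pi,Z)=e_P(\pi,\pi^P)\,e_P(\pi^P,Z).
\]
The first factor is non-zero by Lemma \ref{lem:euler}(1). The second is a
non-zero scalar by Shapiro's lemma, because $Z$ has finite index in
$\pi^P\cong\Z$. So the restriction
\[
e|_{H_0}\in H^2(H_0;\Z)=\Hom(H_0,\Q/\Z)
\]
is non-trivial on every subgroup of prime order. It is therefore injective,
which proves (1). Being restricted from $H$, it satisfies
$e(hxh^{-1})=w(h)\epsilon(h)e(x)$, which proves (2). Finally, if $H$ is cyclic
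and $w\epsilon$ is non-trivial, then $H^2(H;\Z^{w\epsilon})=0$. This forces
$H_0=1$ and proves (3).
\end{proof}

A \emph{ray} of $\pi$ is an equivalence class $[x]$ of non-trivial elements,
where $x\sim y$ if $x^a=y^b$ for some positive integers $a,b$. Since $\pi$ is
torsion-free, $[x]\neq[x^{-1}]$.

\begin{prop}\label{prop:poles}
For every non-trivial $g\in G^+$, the group $\pi^{\langle g\rangle}$ is
infinite cyclic and $g$ fixes exactly two rays. The stabilizer in $G^+$ of any
ray is cyclic.
\end{prop}

\begin{proof}
Choose $P\leq\langle g\rangle$ of prime order and apply Lemma
\ref{lem:axis}(3) to $H=\langle g\rangle$ and $Z=\pi^P$. It shows that $g$ acts
trivially on $Z$, so $\pi^{\langle g\rangle}=\pi^P\cong\Z$.

Suppose that an automorphism $h$ of finite order $N$ fixes $[x]$, say
$h(x^a)=x^b$ with $a,b>0$. Iterating gives $x^{a^N}=x^{b^N}$, so $a=b$ and $h$
fixes a power of $x$. It follows that the rays fixed by $g$ are the two rays of
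$\pi^{\langle g\rangle}$. It also follows that the stabilizer of $[x]$ in $G^+$
fixes a common power of $x$, so it is cyclic by Lemma \ref{lem:axis}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:linear} we may assume that $G$ is not a $2$-group. Put
$N=|G^+|$ and call a ray a \emph{pole} if its stabilizer in $G^+$ is
non-trivial. Let $r_1,\dots,r_l$ be the orders of the stabilizers of the
$G^+$-orbits of poles. We count the pairs consisting of a non-trivial element
of $G^+$ and a pole that it fixes. By Proposition \ref{prop:poles} this gives
\[
\sum_{i=1}^l\Bigl(1-\frac1{r_i}\Bigr)=2-\frac2N.
\]
The solutions are the usual ones: $(N,N)$; $(2,2,d)$ with $N=2d$; and
$(2,3,3)$, $(2,3,4)$, $(2,3,5)$ with $N=12,24,60$. Our assumption implies
$d\geq3$.

Consider the first two cases. Let $A\leq G^+$ be the stabilizer of order $N$,
respectively $d$. It is the only stabilizer of that order, so it is normal in
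$G$. Apply Lemma \ref{lem:axis} to $H=G$ and $Z=\pi^A$, for which $H_0=A$. By
item (2), the group $B=\ker(w\epsilon)$ centralizes $A$, and $[B:A]\leq2$. So
$B$ is cyclic or is the product of a cyclic group with $\Z/2$. If
$g\in G\setminus B$, then $g^2\in A$, and item (3) applied to
$\langle g\rangle$ shows that $g^2=1$. Hence either $G=B$, or
$G=B\rtimes\Z/2$ with $\Z/2$ acting by inversion. In all cases $G$ embeds in
$O(2)\times O(1)$.

In the remaining cases we first identify $G^+$.
\begin{itemize}
\item For $(2,3,3)$ there are $8$ elements of order $3$ in a group of order
$12$. Thus $G^+\cong A_4$.
\item For $(2,3,4)$ there are $8$ elements of order $3$ and none of order $6$.
The action on the four Sylow $3$-subgroups has kernel of order at most $2$. A
kernel of order $2$ would be central and would give an element of order $6$.
Thus $G^+\cong S_4$.
\item For $(2,3,5)$ there are $24$ elements of order $5$ in a group of order
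$60$. Thus $G^+\cong A_5$.
\end{itemize}
These groups lie in $SO(3)$, so we may assume that $[G:G^+]=2$. They have
trivial center, and their automorphism groups are $S_4$, $S_4$ and $S_5$. Hence
$G$ is $G^+\times\Z/2$, $S_4$ or $S_5$. The first two embed in $O(3)$. The last
is impossible. Indeed, let $P\leq G^+$ have order $5$. By Lemma
\ref{lem:axis}(2) with $Z=\pi^P$, the normalizer of $P$ acts on $P$ by $\pm1$,
whereas in $S_5$ it induces an automorphism of order $4$.
\end{proof}

\section{The Zimmer bound}\label{sec:zimmer}

In this section we prove Theorem \ref{thm:zimmer}. The strategy is that of
Bridson--Vogtmann, with Theorem \ref{thm:linear} in place of Smith theory on
manifolds.

\begin{lem}\label{lem:orbit}
Let a group $\Lambda$ act on a $PD_n$-group $\pi$, and let $E\leq\Lambda$ be a
finite elementary abelian $2$-group acting non-trivially. Then the normalizer
$N_\Lambda(E)$ has an orbit of size at most $n$ on the set of subgroups of
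index $2$ in $E$.
\end{lem}

\begin{proof}
Decomposing the representation of Theorem \ref{thm:linear} into characters
gives
\[
0<n-n(E)=\sum_{[E:K]=2}\bigl(n(K)-n(E)\bigr).
\]
The summands are non-negative integers, and they are constant on the orbits of
$N_\Lambda(E)$.
\end{proof}

Let $SW_m\leq\SAut(F_m)$ be the group of signed permutations of a basis with
determinant one. Let $E_m\cong(\Z/2)^{m-1}$ be its subgroup of sign changes.
For even $m$, let $\Delta\in E_m$ invert every basis element. We use the
following result \cite[Proposition 3.1]{BV}.

\begin{prop}[Bridson--Vogtmann]\label{prop:BV}
Let $m\geq3$ and let $\phi$ be a homomorphism from $\SAut(F_m)$ to a group.
Suppose that $K=SW_m\cap\ker\phi$ is non-trivial. Then one of the following
holds:
\begin{itemize}
\item[(1)] $m$ is even, $K=\langle\Delta\rangle$, and $\phi$ factors through
$\PSL_m(\Z)$.
\item[(2)] $K=E_m$ and the image of $\phi$ is isomorphic to $\SL_m(\F_2)$.
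\item[(3)] $\phi$ is trivial.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:zimmer}]
Since $\SAut(F_m)$ surjects onto $\SL_m(\Z)$, it suffices to consider
$\phi\colon\SAut(F_m)\to\Aut(\pi)$. Put $K=SW_m\cap\ker\phi$. We first show
that $K$ is neither trivial nor equal to $\langle\Delta\rangle$.

The subgroups of index $2$ in $E_m$ correspond to the partitions of
$\{1,\dots,m\}$ into two non-empty parts. The group $SW_m$ permutes them
through its surjection onto $S_m$. The orbits have size $\binom mj$ for
$0<j<m/2$, or $\frac12\binom m{m/2}$. If $m\neq4$, all these numbers are at
least $m>n$, so $E_m\leq K$ by Lemma \ref{lem:orbit}.

Now let $m=4$, so that $n\leq3$. The finite $2$-subgroups of $SO(3)$ are cyclic
or dihedral. So a subgroup of order $2^a\geq4$ in $O(3)=SO(3)\times\Z/2$
contains an element of order $2^{a-2}$. A Sylow $2$-subgroup $S$ of $SW_4$ has
order $64$, and the fourth power of each of its elements is $1$ or $\Delta$.
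Therefore neither $S$ nor $S/\langle\Delta\rangle$ embeds in $O(3)$. The claim
about $K$ follows from Theorem \ref{thm:linear}.

By Proposition \ref{prop:BV}, it remains to exclude a faithful action of
$\SL_m(\F_2)$ on $\pi$. The unipotent matrices that differ from the identity
only in the last column form a subgroup $(\Z/2)^{m-1}$. Its normalizer is
transitive on its $2^{m-1}-1$ subgroups of index $2$. Since
$2^{m-1}-1\geq m>n$, this contradicts Lemma \ref{lem:orbit}.
\end{proof}

\section{Outer automorphisms}\label{sec:outer}

We conclude with the proof of Theorem \ref{thm:outer}. Here $\pi$ has trivial
center, so a finite subgroup $E\leq\Out(\pi)$ determines an extension
\[
1\to\pi\to\Gamma\to E\to1
\]
with $\Gamma\leq\Aut(\pi)$. This extension need not split. We use two known
results to find large finite subgroups of $\Gamma$.

The first is a theorem of Brown \cite[Section IX.9]{Brown}. The orbifold Euler
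characteristic $\chi(\Gamma)=\chi(\pi)/|E|$ becomes an integer when multiplied
by the least common multiple of the orders of the finite subgroups of $\Gamma$.

The second is a theorem of Adem \cite{Adem}, extending work of Browder. If an
elementary abelian $p$-group $E$ acts cellularly on a connected
finite-dimensional complex $M$, then some stabilizer has index dividing
\[
\prod_{i\geq1}\exp\widehat H^{-i-1}\bigl(E;H^i(M;\Z)\bigr),
\]
where $\exp$ denotes the exponent.

\begin{proof}[Proof of Theorem \ref{thm:outer}]
(1) Put $d=\lfloor m/2\rfloor$, respectively $d=g$, so that $2d>n$. Block
diagonal matrices with $2\times2$ blocks of order dividing $3$ give a subgroup
$E\cong(\Z/3)^d$ of $\Lambda$. Suppose that $E$ injects into $\Out(\pi)$. Since
$\chi(\pi)$ is prime to $3$, Brown's theorem gives a finite subgroup of
$\Gamma$ that maps isomorphically onto $E$. By Theorem \ref{thm:linear} it
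embeds in $O(n)$, which contradicts $2d>n$.

So the kernel of $\Lambda\to\Out(\pi)$ contains a non-trivial $a\in E$. This
matrix is non-scalar modulo every prime. Every non-central normal subgroup of
$\Lambda$ contains a principal congruence subgroup \cite{BMS}, and $\Lambda$ is
perfect. A non-trivial image would therefore have a simple quotient
$\PSL_m(\F_\ell)$ or $\mathrm{PSp}_{2g}(\F_\ell)$, given by reduction modulo a
prime $\ell$. But $a$ is non-trivial in each of these groups.

(2) Let $E$ be an elementary abelian $p$-subgroup acting trivially on
$H^*(\pi;\Z)$. Let $X$ be a finite-dimensional contractible $\Gamma$-complex
with finite stabilizers, given by Serre's construction, and put $M=X/\pi$. For
$i\geq1$ the group
\[
\widehat H^{-i-1}(E;H^i(M;\Z))=H_i(E;H^i(\pi;\Z))
\]
is killed by $p$, because the coefficients are trivial. It vanishes for $i>n$.
By Adem's theorem, some stabilizer of $M$ has index dividing $p^n$ in $E$. This
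stabilizer lifts to a finite subgroup of $\Gamma\leq\Aut(\pi)$, so it has rank
at most $n$ by Theorem \ref{thm:linear}. Thus $E$ has rank at most $2n$.

(3) Suppose that the torsion elements of $\Out(\pi)$ have order at most $b$.
The abelian group $H^*(\pi;\Z)$ is finitely generated, so by Minkowski's
theorem its finite groups of automorphisms have bounded order. It therefore
suffices to bound the finite subgroups of $\Out(\pi)$ that act trivially on it.
Only primes $p\leq b$ divide their orders. Let $P$ be a Sylow $p$-subgroup of
such a group, and let $A$ be a maximal abelian normal subgroup of $P$. By (2)
we have $|A|\leq b^{2n}$. Since $A$ is its own centralizer in $P$, the quotient
$P/A$ embeds in $\Aut(A)$. This bounds $|P|$ in terms of $b$ and $n$. The
converse is immediate.
\end{proof}

\end{document}
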